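\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Mp}{\mathcal P}
\newcommand{\f}{\mathfrak f}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\LSU}{\Lambda {\rm SU}_{2,\sigma}}
\newcommand{\LSL}{\Lambda {\rm SL}_2\C_{\sigma}}
\newcommand{\LSLP}{\Lambda^{+}{\rm SL}_2\C_{\sigma}}
\newcommand{\LSLN}{\Lambda^{-}_*{\rm SL}_2\C_{\sigma}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\di}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

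\begin{document}
\title[Discrete CMC surfaces by division]{An elementary proof of the Weierstrass type representation for discrete constant mean curvature surfaces on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Hoffmann, Kobayashi and Ye proved by loop group methods that solutions of the additive rational Toda system on a general graph give discrete isothermic constant mean curvature (CMC) surfaces, and that extended frames give back such solutions. We present a short proof. First, we construct the surfaces by linear algebra: on each edge a $2\times2$ matrix is divided by a linear quaternionic polynomial, and the root of this polynomial gives the edge of the surface. Second, we show from a single identity that this construction yields the surfaces of the loop group method, and we read off the converse from the same identity.
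\end{abstract}
\maketitle

\section*{Introduction}
Discrete minimal and CMC surfaces over $\mathbb Z^2$ were introduced from the viewpoint of integrable systems by Bobenko and Pinkall \cite{BP96,BP99}. Smooth CMC surfaces arise from holomorphic data by the method of Dorfmeister, Pedit and Wu \cite{DPW} (the DPW method), and Hoffmann \cite{H99} found its discrete version, in which the data solve the cross-ratio system; see also \cite{OY}. On a general graph the corresponding data solve the additive rational Toda system \cite{A,BS}.

Hoffmann, Kobayashi and Ye \cite{HKY} defined isothermic CMC surfaces on general graphs and proved a Weierstrass type representation for them. Their proof starts from the cross-ratio system on a quad-graph and gauges its wave function to one for the Toda system. It then applies the Iwasawa decomposition, differentiates the resulting frame by the Sym--Bobenko formula, and computes lengths and products of the edges. The converse returns to the cross-ratio system through two Birkhoff decompositions.

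In this paper we obtain the edges directly. The Toda system has a Lax matrix $L$ which is linear in a spectral parameter $\mu$. Let $s$ be a M\"obius function of $\mu$ which is real on the unit circle. If a matrix function $B_i$ is given at one end of an edge, then exactly one quaternion $p$ makes the quotient
\[
 B_j=L\,B_i\,(s-p)^{-1}
\]
regular, and finding it means solving one linear equation $pu=au$. The imaginary part of $p$, divided by the mean curvature, is the edge of the surface. On each quadrilateral the two products of factors $s-p$ agree, and the two coefficients of this identity give the CMC and isothermic conditions. The cross-ratio system, the loop group decompositions, the frame and its derivative all drop out of the construction. This is carried out in Section~\ref{sc:construction}. Loop groups enter only in Section~\ref{sc:frames}, because the remaining assertions of \cite{HKY} are statements about them.

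Several ingredients are known. Removing a zero of the determinant by a factor chosen from a kernel is the mechanism of simple factor dressing \cite{TU}, and it was known from \cite{H99} that the splitting in the discrete DPW method can be done exactly. Our Lax matrix is that of the discrete potential KdV equation (see \cite{AV}), and it appears in \cite{HKY} in twisted form. The quadrilaterals we meet are skew parallelograms \cite{Sch,HSW}. The closest work besides \cite{HKY} is that of Hoffmann, Sageman-Furnas and Steinmeier \cite{HSS}. They describe skew parallelogram nets by refactorization of matrix polynomials, find linear factors from kernels, and show that the Sym formula preserves such nets. They also construct CMC nets over $\mathbb Z^2$ from discrete holomorphic maps as slices of four-dimensional cross-ratio systems. What we add is the division of the Toda Lax matrix by a \emph{monic quaternionic} factor, with the pole of $s$ placed at the Sym point. It leads from the data to the surface in one step, on the given graph.

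\section*{Convention}
We write
\begin{align*}
 \G,\ \G^*:\quad&\text{a cellular decomposition of an oriented surface, and its dual,}\\
 \D:\quad&\text{the quad-graph with vertex set $\V(\D)=\V(\G)\cup\V(\G^*)$,}\\
 b,\ w:\quad&\text{a black vertex (in $\G$) and a white vertex (in $\G^*$),}\\
 \alpha:\quad&\text{a labelling, i.e., a complex function on the edges of $\D$}\\
 &\text{with equal values on opposite edges of each quadrilateral.}
\end{align*}
As in \cite{HKY}, the theory is local: $\D$ is simply connected. If it has a boundary, conditions at vertices refer to interior vertices.

An elementary quadrilateral $(v_0,v_1,v_2,v_3)$ is listed according to the orientation, with $v_0,v_2$ black. The edges $v_0v_1$, $v_3v_2$ have label $\alpha_1$, and $v_0v_3$, $v_1v_2$ have label $\alpha_2$. The symbol $\sum_{v_0}$ denotes the sum over the quadrilaterals around a black vertex, each listed with that vertex as $v_0$. The sum $\sum_{v_1}$ around a white vertex is defined likewise. In both sums $\alpha_1-\alpha_2$ telescopes to zero.

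The quaternions $\Hq$ are the matrices $\left(\begin{smallmatrix}c&d\\-\bar d&\bar c\end{smallmatrix}\right)$, with $\mathbf i,\mathbf j,\mathbf k$ equal to $-\ii$ times the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, and $\R^3=\Im\Hq$. A bar on a quaternion denotes quaternionic conjugation. Finally,
\[
 N_+(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
 N_-(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix}.
\]

\section{Main results}
We first recall the surfaces and the holomorphic data, and then state the theorem.

\subsection{Isothermic constant mean curvature surfaces}
Let $f:\V(\G)\to\R^3$ and $f^*:\V(\G^*)\to\R^3$ be maps, and let $R$ and $R^*$ be real functions on the unoriented edges of $\G$ and $\G^*$. The \emph{hyperedges} of an elementary quadrilateral are
\[
 E_{02}=R_{02}+f_2-f_0,\qquad E^*_{13}=R^*_{13}+f^*_3-f^*_1 .
\]

\begin{Definition}[{\cite[Definitions 1 and 2]{HKY}}]
The surface $f$ is \emph{isothermic} with \emph{Christoffel dual} $f^*$ if, for some $R$ and $R^*$,
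\begin{equation}\label{eq:iso}
 \sum\nolimits_{v_1}E_{02}E^*_{13}=0\quad\text{at every white vertex}.
\end{equation}
Assume this, and assume that all $E_{02}$ are non-zero.
\begin{enumerate}
\item $(f,f^*)$ is a \emph{pair of CMC surfaces} if on every quadrilateral
\begin{equation}\label{eq:cmc}
 f_3^*-f_2=E_{02}^{-1}(f_0-f_1^*)E_{02},\qquad
 f_3^*-f_0=E_{02}^{-1}(f_2-f_1^*)E_{02}.
\end{equation}
\item $f$ is \emph{minimal} if $f^*$ takes values in $S^2$ and, on every quadrilateral and at every black vertex respectively,
\begin{equation}\label{eq:min}
 f_3^*=-E_{02}^{-1}f_1^*E_{02},\qquad \sum\nolimits_{v_0}R_{02}=0 .
\end{equation}
\end{enumerate}
\end{Definition}
An edge and its dual edge are oriented in \eqref{eq:iso} as in \cite[Example 2]{HKY}.

\subsection{The additive rational Toda system}
\begin{Definition}[\cite{A,BS}]
A map $z:\V(\G)\to\C$ with $z_0\ne z_2$ on every quadrilateral solves the \emph{additive rational Toda system} if
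\[
 \sum\nolimits_{v_0}\frac{\alpha_1-\alpha_2}{z_0-z_2}=0\quad\text{at every black vertex}.
\]
\end{Definition}
This says that the summands form a closed one-form on $\G^*$. Hence there is a \emph{dual} function $z^*:\V(\G^*)\to\C$, unique up to a constant, with
\begin{equation}\label{eq:H1}
 (z_0-z_2)(z_1^*-z_3^*)=\alpha_1-\alpha_2 .
\end{equation}
Conversely, if \eqref{eq:H1} holds and $\alpha_1\neq\alpha_2$ on every quadrilateral, then $z$ solves the Toda system.

\begin{Theorem}[The Weierstrass type representation {\cite[Theorem 1.6]{HKY}}]\label{thm:main}
From any solution of the additive rational Toda system on $\G$ one obtains isothermic constant mean curvature surfaces. In the other direction, an extended frame yields a solution of the additive rational Toda system.
\end{Theorem}
Theorem~\ref{thm:cmc} constructs the CMC surfaces and Theorem~\ref{thm:min} the minimal ones. Theorem~\ref{thm:frames} gives the precise forms of both directions in terms of frames, namely \cite[Proposition 4.3, Theorems 4.4 and 4.9]{HKY}. No result of \cite{HKY} is used in the proofs.

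\section{Constant mean curvature surfaces by division}\label{sc:construction}
In this section $z$ is a solution of the Toda system and $z^*$ is a dual function.

\subsection{Non-zero mean curvature}
Fix a real number $H\neq0$, the \emph{mean curvature}. On the edge between $w$ and $b$, with label $\alpha$, define
\begin{equation}\label{eq:L}
 L_{wb}=N_-(y_{wb})\begin{pmatrix}1&0\\0&\mu-H\alpha\end{pmatrix}N_+(x_{wb}),
 \qquad L_{bw}=\adj L_{wb},
\end{equation}
where $\adj$ is the adjugate and
\begin{equation}\label{eq:xy}
 x_{wb}=-Hz_b,\qquad y_{wb}=-z_w^* .
\end{equation}
Both matrices have determinant $\mu-H\alpha$.

Choose a set $\Omega\subset\C$ which contains all the values $H\alpha$ and satisfies
\begin{equation}\label{eq:Omega}
 \mu\overline{\mu'}\neq1\quad\text{for all }\mu,\mu'\in\Omega .
\end{equation}
If $|H\alpha|<1$ on all edges, the open unit disk is such a set, and if $|H\alpha|>1$ on all edges, so is the exterior of the closed disk. For an arbitrary labelling, the set of values of $H\alpha$ will do for all but countably many $H$. We call a scalar or matrix function of $\mu$ \emph{regular} if it is holomorphic and invertible near $\Omega$. We write $\doteq$ for equality near $\Omega$ up to a regular scalar factor.

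Fix $t_0\in\R$, the parameter of the associated family, and put
\[
 s=\ii\,\frac{\mu+\zeta}{\mu-\zeta},\qquad \zeta=e^{2\ii t_0}.
\]
Since $s(1/\bar\mu)=\overline{s(\mu)}$, condition \eqref{eq:Omega} shows that $s$ is finite on $\Omega$ and that $s(\Omega)$ is disjoint from its complex conjugate. For a label $\alpha$ we write $a=s(H\alpha)$, and similarly $a_1,a_2$. These numbers are not real.

\begin{Theorem}\label{thm:cmc}
Prescribe a regular matrix, for instance $\id$, at one vertex of $\D$. Then there are regular matrices $B_i$ at all vertices, extending it, and unique quaternions $p_{ij}$ on the oriented edges of $\D$ such that
\begin{equation}\label{eq:rec}
 L_{ij}B_i\doteq B_j\,(s-p_{ij}).
\end{equation}
There is a map $\f:\V(\D)\to\R^3$ with $\f_j-\f_i=\Im p_{ij}/H$, and its restrictions $f$ to $\V(\G)$ and $f^*$ to $\V(\G^*)$ are a pair of isothermic CMC surfaces.
\end{Theorem}

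The proof rests on three lemmata. The first is stated for arbitrary $x$ and $y$, since it also serves for the converse.

\begin{Lemma}\label{lem:lax}
Let the matrices \eqref{eq:L} be formed with arbitrary complex numbers $x_{wb},y_{wb}$. Then $L_{12}L_{01}=L_{32}L_{03}$ holds on a quadrilateral if and only if
\[
 x_{12}-x_{10}=x_{32}-x_{30}=:\xi,\qquad
 y_{30}-y_{10}=y_{32}-y_{12}=:\eta,
\]
and $\xi\eta=H(\alpha_1-\alpha_2)$. In particular it holds for \eqref{eq:xy}.
\end{Lemma}
\begin{proof}
Let $\xi,\xi',\eta,\eta'$ be the four differences in the order written, and let $m_k=\mu-H\alpha_k$. Then
\begin{align*}
 L_{12}L_{01}&=N_-(y_{12})\begin{pmatrix}m_1&\xi\\0&m_2\end{pmatrix}N_-(-y_{10}),\\
 L_{32}L_{03}&=N_-(y_{32})\begin{pmatrix}m_2&\xi'\\0&m_1\end{pmatrix}N_-(-y_{30}).
\end{align*}
Multiplied by $N_-(-y_{12})$ on the left and $N_-(y_{30})$ on the right, these become
\[
 \begin{pmatrix}m_1+\xi\eta&\xi\\m_2\eta&m_2\end{pmatrix}
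 \quad\text{and}\quad
 \begin{pmatrix}m_2&\xi'\\m_2\eta'&m_1+\xi'\eta'\end{pmatrix}.
\]
Comparing entries gives the equivalence. For \eqref{eq:xy} we have $\xi=\xi'=H(z_0-z_2)$ and $\eta=\eta'=z_1^*-z_3^*$, so the last condition is \eqref{eq:H1}.
\end{proof}

\begin{Lemma}[Division]\label{lem:div}
For an oriented edge $v_iv_j$ and a regular matrix $B$, there is exactly one $p\in\Hq$ such that $B'=L_{ij}B(s-p)^{-1}$ is regular. Its eigenvalues are $a$ and $\bar a$, and
\begin{equation}\label{eq:back}
 L_{ji}B'\doteq B\,(s-\bar p).
\end{equation}
\end{Lemma}
\begin{proof}
At $\mu=H\alpha$ the matrix $L_{ij}B$ has a one-dimensional kernel $\C u$. If $B'$ is regular, then $L_{ij}B=B'(s-p)$ forces
\[
 pu=au .
\]
This equation has exactly one solution, because $p\mapsto pu$ is an injective real linear map $\Hq\to\C^2$. The characteristic polynomial of $p$ is real, so it is $(s-a)(s-\bar a)=(s-p)(s-\bar p)$, and
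\[
 B'=\frac{L_{ij}B\,(s-\bar p)}{(s-a)(s-\bar a)} .
\]
Since $(a-p)(a-\bar p)=0$, the image of $a-\bar p$ lies in $\ker(a-p)=\C u$. Thus the numerator vanishes at $\mu=H\alpha$. As $s-\bar a$ is regular, $B'$ is holomorphic near $\Omega$. The scalar $c=(\mu-H\alpha)/((s-a)(s-\bar a))$ is regular, and we have $\det B'=c\det B$ and $L_{ji}B'=cB(s-\bar p)$.
\end{proof}

\begin{Lemma}[Closing]\label{lem:close}
Start with a regular matrix $B_0$ at $v_0$, and apply Lemma~{\rm\ref{lem:div}} along the paths $v_0v_1v_2$ and $v_0v_3v_2$. Both paths give the same matrix at $v_2$, and
\begin{equation}\label{eq:par}
 (s-p_{12})(s-p_{01})=(s-p_{32})(s-p_{03}).
\end{equation}
\end{Lemma}
\begin{proof}
Let $Q,Q'$ be the two sides of \eqref{eq:par}, and let $B_2,B_2'$ be the two matrices at $v_2$. Lemma~\ref{lem:lax} gives $B_2Q=B_2'Q'$. Hence the rational function $Q'Q^{-1}$ of $s$ has no pole at $a_1$ or $a_2$. It is $\Hq$-valued for real $s$, so it has no pole at $\bar a_1$ or $\bar a_2$ either. These are all the zeros of $\det Q$. Therefore $Q'Q^{-1}$ is constant, equal to its value $\id$ at $s=\infty$.
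\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:cmc}}]
Consider regular matrices up to $\doteq$, which does not affect $p$. Lemma~\ref{lem:div} transports them along oriented edges. By \eqref{eq:back} opposite orientations give inverse transports, and by Lemma~\ref{lem:close} the transport around a quadrilateral is trivial. As $\D$ is simply connected, \eqref{eq:rec} has a solution with unique $p_{ij}$, and $p_{ji}=\overline{p_{ij}}$.

On a quadrilateral put $p=p_{01}$, $q=p_{12}$, $p'=p_{32}$, $q'=p_{03}$. The coefficients of \eqref{eq:par} are
\[
 p+q=p'+q',\qquad qp=p'q' .
\]
The first equation shows that $\f$ exists. Define hyperedges by
\[
 HE_{02}=p-\bar q,\qquad HE_{13}^*=-(p'+\bar q).
\]
Their imaginary parts are as required. Their real parts $R_{02}=\Re(a_1-a_2)/H$ and $R_{13}^*=-\Re(a_1+a_2)/H$ do not change when the quadrilateral is listed as $(v_2,v_3,v_0,v_1)$, so they are functions of unoriented edges.

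The quaternion $E=p-\bar q$ is not zero. Otherwise $p_{10}=p_{12}$, and by \eqref{eq:rec} the matrices $L_{10}$ and $L_{12}$ would degenerate at the same point with the same kernel. But their kernels are spanned by $(Hz_0,1)^T$ and $(Hz_2,1)^T$, and $z_0\neq z_2$.

Now $p$ and $p'$ have the same eigenvalues, hence the same real part and norm, and so do $q$ and $q'$. Thus $E=p'-\bar q'$ as well, and
\[
 E\bar p'=|p'|^2-\overline{p'q'}=|p|^2-\overline{qp}=\bar pE,\qquad
 Eq'=p'q'-|q'|^2=qp-|q|^2=qE .
\]
The imaginary parts of $\bar p'=E^{-1}\bar pE$ and $q'=E^{-1}qE$ are the equations \eqref{eq:cmc}. The first identity also gives $Ep'=pE$, whence
\[
 -H^2E_{02}E_{13}^*=pE+E\bar q=p^2-\bar q^{\,2}=p_{01}^2-p_{21}^2 .
\]
This telescopes around $v_1$, which proves \eqref{eq:iso}.
\end{proof}

\begin{Remark}
The idea of writing $E_{02}E_{13}^*$ as a telescoping difference of squares is taken from \cite[proof of Theorem 4.4]{HKY}. There the sum is taken around $v_3$. With the order of factors in \eqref{eq:cmc}, the cancellation takes place around $v_1$.
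\end{Remark}

\subsection{Minimal surfaces}
For $H=0$ the surfaces are explicit. Let $\lambda\in S^1$ and $\omega=\frac{\ii}{2}\lambda^{-2}$. With $c=\omega(z_2-z_0)$, define the quaternions
\[
 \phi_w=\begin{pmatrix}1&-\overline{z_w^*}\\z_w^*&1\end{pmatrix},\quad
 C=\begin{pmatrix}0&c\\-\bar c&0\end{pmatrix},\quad
 E_{02}=\overline{\phi_1}\,C\phi_3,\quad
 f_w^*=-\phi_w^{-1}\mathbf k\phi_w .
\]

\begin{Theorem}\label{thm:min}
The $E_{02}$ are the hyperedges of an isothermic minimal surface $f$ with Christoffel dual $f^*$ and $R^*=0$.
\end{Theorem}
\begin{proof}
Clearly $E_{02}\ne0$ and $|f^*|=1$. Since $\overline C=-C$, listing the quadrilateral as $(v_2,v_3,v_0,v_1)$ replaces $E_{02}$ by its conjugate. By \eqref{eq:H1},
\[
 c\,(z_3^*-z_1^*)=\omega(\alpha_1-\alpha_2).
\]
The first row of $C\phi_3$ is $(cz_3^*,\,c)$. We have $\sum_{v_1}c=0$, and hence $\sum_{v_1}cz_3^*=\omega\sum_{v_1}(\alpha_1-\alpha_2)=0$. Therefore $\sum_{v_1}E_{02}=0$, and $f$ exists. Next,
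\[
 R_{02}=\Re(C\phi_3\overline{\phi_1})=\Re\big(c\,(z_3^*-z_1^*)\big)=\Re\big(\omega(\alpha_1-\alpha_2)\big)
\]
sums to zero around $v_0$. As $C$ anticommutes with $\mathbf k$, we have $E_{02}f_3^*=-f_1^*E_{02}$. This proves \eqref{eq:min}, and it shows that
\[
 \sum\nolimits_{v_1}E_{02}(f_3^*-f_1^*)=-\sum\nolimits_{v_1}(f_1^*E_{02}+E_{02}f_1^*)=0 .\qedhere
\]
\end{proof}

\begin{Remark}
Multiplying out gives
\[
 f_2-f_0=\tfrac12\Re\Big\{\lambda^{-2}(z_0-z_2)\big(1-z_1^*z_3^*,\ \ii(1+z_1^*z_3^*),\ z_1^*+z_3^*\big)\Big\}.
\]
This is the known discrete Weierstrass formula \cite{BP96,Lam}, and the last step of the proof is that of \cite[Example 2]{HKY}.
\end{Remark}

\section{Extended frames and the converse}\label{sc:frames}
We now turn to the assertions about frames. The loop groups are recalled in Appendix~\ref{app:loop}. Let $H\neq0$, assume $|H\alpha|<1$ on all edges (see Remark~\ref{rm:scope}), and let $\Omega$ be the open unit disk. Put $\lambda=e^{\ii t}$, $\mu=\lambda^2$, and on each edge
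\[
 \Delta_-=\sqrt{1-H\alpha\mu^{-1}},\qquad \Delta_+=\sqrt{1-H\bar\alpha\mu},\qquad \kappa=\Delta_+\Delta_- .
\]
On the unit circle $\kappa$ is positive.

\subsection{The Weierstrass type representation by loop groups}
\begin{Definition}[{\cite[Sections 3.2 and 4]{HKY}}]
\mbox{}
\begin{enumerate}
\item A \emph{wave function} of a solution $z$ is a map $\Mp_-:\V(\D)\to\LSLN$ such that, for a dual function $z^*$ and on every edge,
\begin{equation}\label{eq:wave}
 \Delta_-\,\Mp_{-,b}\Mp_{-,w}^{-1}=
 \begin{pmatrix}1&-Hz_b\lambda^{-1}\\-z_w^*\lambda^{-1}&1+H(z_bz_w^*-\alpha)\lambda^{-2}\end{pmatrix}.
\end{equation}
\item An \emph{extended frame} is a map $\Mp:\V(\D)\to\LSU$ such that on every edge, with constants $c_k\in\C$ depending on the edge,
\begin{equation}\label{eq:frame}
 \kappa\,\Mp_b\Mp_w^{-1}=
 \begin{pmatrix}c_1+c_2\lambda^2&c_3\lambda+c_4\lambda^{-1}\\-\bar c_3\lambda^{-1}-\bar c_4\lambda&\bar c_1+\bar c_2\lambda^{-2}\end{pmatrix}.
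\end{equation}
\item Its \emph{Sym--Bobenko surfaces} are
\[
 -\frac1H\Big(\Mp^{-1}\partial_t\Mp\mp\frac{\ii}2\,\Mp^{-1}\sigma_3\Mp\Big)\Big|_{t=t_0},
\]
with the upper sign on $\G$ and the lower sign on $\G^*$.
\end{enumerate}
\end{Definition}
The pairs $(\Mp_-,\Mp_-^*)$ and $(\Mp,\Mp^*)$ of \cite{HKY} are the restrictions of these maps to $\G$ and $\G^*$. The normalization of $z^*$ in \eqref{eq:wave} is that of the proof of \cite[Proposition 3.4 (3)]{HKY}.

\begin{Theorem}\label{thm:frames}
\mbox{}
\begin{enumerate}
\item Let $\Mp_-$ be a wave function of a solution $z$, with Iwasawa decomposition $\Mp_-=\Mp_+\Mp$. Then $\Mp$ is an extended frame. Up to a common translation, its Sym--Bobenko surfaces are constructed from $z$ as in Theorem~{\rm\ref{thm:cmc}}. In particular they are a pair of isothermic CMC surfaces for every $t_0$.
\item Let $\Mp$ be any extended frame, with $\alpha_1\neq\alpha_2$ on every quadrilateral. There is a loop $h\in\LSL$ such that the Birkhoff decomposition $\Mp h=\Mp_+^{-1}\Mp_-$ exists at all vertices. For each such $h$, a unipotent gauge turns $\Mp_-$ into a wave function of a solution $z$ of the Toda system. Up to a common translation, the Sym--Bobenko surfaces of $\Mp$ are constructed from this $z$ as in Theorem~{\rm\ref{thm:cmc}}.
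\end{enumerate}
If $\Mp$ comes from {\rm(1)}, then {\rm(2)} with $h=\id$ returns the original $\Mp_-$ and $z$, and no gauge is needed.
\end{Theorem}

We first remove the twisting. Let $D_v=\exp(\mp\ii\,t\sigma_3/2)$, with the upper sign for black $v$, and put
\[
 \Psi_v=D_v\Mp_{-,v},\qquad F_v=D_v\Mp_v,\qquad B_v=D_v\Mp_{+,v}D_v^{-1}.
\]
The diagonal entries of $\Mp_{+,v}$ are even in $\lambda$ and the others are odd. So $B_v$ is a regular function of $\mu$ on $\Omega$, continuous up to the circle. The Sym--Bobenko formula becomes $-F^{-1}\partial_tF/H$ for both colours. On an edge put
\begin{equation}\label{eq:MT}
 \begin{aligned}
 M&=\lambda\Delta_-\Psi_b\Psi_w^{-1}
   =\di(1,\lambda)\,\big(\Delta_-\Mp_{-,b}\Mp_{-,w}^{-1}\big)\,\di(1,\lambda),\\
 T&=\kappa F_bF_w^{-1}=D_b\,\big(\kappa\,\Mp_b\Mp_w^{-1}\big)\,D_b .
 \end{aligned}
\end{equation}
Then \eqref{eq:wave} says that $M=L_{wb}$, so wave functions with any initial value exist by Lemma~\ref{lem:lax}. Condition \eqref{eq:frame} says that
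\begin{equation}\label{eq:T}
 T=X\cos t+Y\sin t\quad\text{for some }X,Y\in\Hq .
\end{equation}
In both parts of the theorem $\Psi_v=B_vF_vh$, with $h=\id$ in (1). Hence
\begin{equation}\label{eq:key}
 \Delta_+\,M\,B_w=B_b\,(\lambda T).
\end{equation}
Thus $M$ extends holomorphically to $\Omega$ if and only if $\lambda T$ does. The two implications will give the two parts of the theorem.

\begin{Lemma}\label{lem:sym}
Suppose that \eqref{eq:T} and \eqref{eq:key} hold on all edges, with $M=L_{wb}$. Then $-F^{-1}\partial_tF/H$ at $t_0$ is a map $\f$ as in Theorem~{\rm\ref{thm:cmc}}.
\end{Lemma}
\begin{proof}
Replace $F_v$ by $F_v(t_0)^{-1}F_v$ and $B_v$ by $B_vF_v(t_0)$. This preserves the hypotheses and $F^{-1}\partial_tF$, so we may assume $F_v(t_0)=\id$. With $\theta=t-t_0$ we have $s=\cot\theta$, and \eqref{eq:T} takes the form
\[
 T=\kappa(t_0)(\cos\theta-p\sin\theta)=\kappa(t_0)\sin\theta\;(s-p),\qquad p\in\Hq .
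\]
The function $\lambda\sin\theta$ is a non-zero constant multiple of $\mu-\zeta$. It is therefore regular, as is $\Delta_+$. So \eqref{eq:key} is the recursion \eqref{eq:rec} with $p_{wb}=p$. The unit quaternion $F_bF_w^{-1}=T/\kappa$ equals $1$ at $t_0$, so its derivative there is imaginary. It follows that $\partial_tF_b-\partial_tF_w=-\Im p$ at $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:frames}}]
(1) Here $M=L_{wb}$ is a polynomial, so by \eqref{eq:key} $\lambda T$ is a power series in $\mu$. Thus $T$ contains only the frequencies $-1,1,3,\dots$ in $t$. Since $T$ is $\Hq$-valued, its set of frequencies is symmetric about $0$. This gives \eqref{eq:T}, and Lemma~\ref{lem:sym} applies.

(2) The big cell is open and dense, and there are countably many vertices, so $h$ exists by Baire's theorem. By \eqref{eq:T}, $\lambda T$ is a polynomial in $\mu$, so by \eqref{eq:key} $M$ extends holomorphically to $\Omega$. By \eqref{eq:MT} it also extends outside the circle, where it equals $\di(1,\mu)+\left(\begin{smallmatrix}o(1)&O(1)\\O(1)&O(1)\end{smallmatrix}\right)$ as $\mu\to\infty$. Liouville's theorem and $\det M=\mu-H\alpha$ give
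\[
 M=\begin{pmatrix}1&x_{wb}\\y_{wb}&\mu-H\alpha+x_{wb}y_{wb}\end{pmatrix}
\]
with constants $x_{wb},y_{wb}$. This is the form \eqref{eq:L}. The matrices $M$ come from the single map $\Psi$, so they satisfy the equation of Lemma~\ref{lem:lax}. Its first two conditions say that $x$ and $y$ are closed one-forms on $\D$. Hence
\[
 x_{wb}=H(z_w-z_b),\qquad y_{wb}=z_b^*-z_w^*
\]
for functions $z,z^*$ on $\V(\D)$. Its third condition is \eqref{eq:H1}, so $z$ solves the Toda system on $\G$.

Multiply $\Psi_b$ and $B_b$ on the left by $N_-(-z_b^*)$, and $\Psi_w$ and $B_w$ by $N_+(Hz_w)$. For $\Mp_-$ this is the unipotent gauge by $N_-(-z_b^*\lambda^{-1})$ and $N_+(Hz_w\lambda^{-1})$. It preserves \eqref{eq:key} and turns $M$ into $L_{wb}$ with the coefficients \eqref{eq:xy}. So the gauged $\Mp_-$ is a wave function of $z$, and Lemma~\ref{lem:sym} applies.

The last assertion is the uniqueness of the Birkhoff decomposition.
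\end{proof}

\begin{Remark}\label{rm:scope}
\mbox{}
\begin{enumerate}
\item The inequality $|H\alpha|<1$ is what makes \eqref{eq:wave} meaningful in $\LSLN$. It is printed the other way round in \cite[Section 3.1]{HKY}. Theorem~\ref{thm:cmc} covers both cases.
\item In the converse the inequality is no restriction on frames with $|H\alpha|\neq1$. Replacing $H\alpha$ by $1/(H\bar\alpha)$ changes $\kappa$ only by a constant and preserves $\arg\alpha$. The hypothesis $\alpha_1\ne\alpha_2$ follows from the assumption $\arg\alpha_1\neq\arg\alpha_2$ of \cite[Definition 5]{HKY}.
\item The converse in \cite{HKY} concerns frames in the big cell, that is, $h=\id$. There the unipotent gauge is fixed by asking that the frame on each of $\G,\G^*$ depend only on the data on the other. Our wave functions have this property when $\alpha_1\neq\alpha_2$: by the proof of Lemma~\ref{lem:lax}, $L_{12}L_{01}$ involves only $z_1^*$ and $\xi=H(\alpha_1-\alpha_2)/(z_1^*-z_3^*)$, and the case of $\G^*$ is symmetric. The transition matrices of the frame along $\G$ and $\G^*$ in \cite[Lemma 4.1]{HKY} are products of a matrix \eqref{eq:frame} and the adjugate of another.
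\item For $H=0$ the converse is immediate. The Birkhoff decomposition of the unitary factor of a wave function returns that wave function. Then \eqref{eq:wave} displays $z^*$, and \eqref{eq:H1} gives $z$ up to a constant when $\alpha_1\neq\alpha_2$.
\end{enumerate}
\end{Remark}

\section{Summary and open questions}
The CMC surfaces of \cite{HKY} are obtained from a solution of the Toda system by one division on each edge, and their geometry follows from the quadratic identity \eqref{eq:par}. The comparison with the DPW method and the converse both come from \eqref{eq:key}. The argument also shows that the labels $H\alpha$ may lie on both sides of the unit circle, subject to \eqref{eq:Omega}, and that the converse holds for frames outside the big cell.

We have not addressed the question of \cite[Remark 4.8]{HKY}, whether every pair satisfying \eqref{eq:iso} and \eqref{eq:cmc} has an extended frame. It would also be interesting to know whether the holonomy of the recursion \eqref{eq:rec} gives a useful form of the period problem on graphs which are not simply connected.

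\appendix
\section{Loop groups}\label{app:loop}
The group $\LSL$ consists of the smooth loops $\gamma:S^1\to{\rm SL}_2\C$ with $\gamma(-\lambda)=\sigma_3\gamma(\lambda)\sigma_3$. It is completely metrizable in the $C^\infty$ topology. Its subgroup $\LSU$ consists of the loops with values in ${\rm SU}_2$. The subgroup $\LSLP$ consists of the loops which extend holomorphically to $|\lambda|<1$, and $\LSLN$ of those which extend holomorphically to $1<|\lambda|\le\infty$ with value $\id$ at $\infty$.

\begin{Theorem}[{\cite[Chapter 8]{PS}, \cite[Section 2]{DPW}}]
\mbox{}
\begin{enumerate}
\item {\rm(Iwasawa decomposition)} $\LSL=\LSLP\cdot\LSU$.
\item {\rm(Birkhoff decomposition)} The \emph{big cell} $\LSLP\cdot\LSLN$ is open and dense in $\LSL$, and the factors of its elements are unique.
\end{enumerate}
\end{Theorem}
These facts are used only to supply the decompositions named in Theorem~\ref{thm:frames}. Section~\ref{sc:construction} is independent of them.

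\begin{thebibliography}{99}
\bibitem{A} V.~E. Adler, Discrete equations on planar graphs, \emph{J. Phys. A} \textbf{34} (2001), 10453--10460.
\bibitem{AV} V.~E. Adler and A.~P. Veselov, Cauchy problem for integrable discrete equations on quad-graphs, \emph{Acta Appl. Math.} \textbf{84} (2004), 237--262.
\bibitem{BP96} A.~I. Bobenko and U. Pinkall, Discrete isothermic surfaces, \emph{J. Reine Angew. Math.} \textbf{475} (1996), 187--208.
\bibitem{BP99} A.~I. Bobenko and U. Pinkall, Discretization of surfaces and integrable systems, in \emph{Discrete Integrable Geometry and Physics}, Oxford Univ. Press, 1999, 3--58.
\bibitem{BS} A.~I. Bobenko and Yu.~B. Suris, Integrable systems on quad-graphs, \emph{Int. Math. Res. Not.} (2002), no.~11, 573--611.
\bibitem{DPW} J. Dorfmeister, F. Pedit and H. Wu, Weierstrass type representation of harmonic maps into symmetric spaces, \emph{Comm. Anal. Geom.} \textbf{6} (1998), 633--668.
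\bibitem{H99} T. Hoffmann, Discrete cmc surfaces and discrete holomorphic maps, in \emph{Discrete Integrable Geometry and Physics}, Oxford Univ. Press, 1999, 97--112.
\bibitem{HKY} T. Hoffmann, S.-P. Kobayashi and Z. Ye, Discrete constant mean curvature surfaces on general graphs, arXiv:2003.07286 (2020). Numbering refers to the arXiv version.
\bibitem{HSS} T. Hoffmann, A.~O. Sageman-Furnas and J. Steinmeier, Skew parallelogram nets and universal factorization, arXiv:2401.08467 (2024).
\bibitem{HSW} T. Hoffmann, A.~O. Sageman-Furnas and M. Wardetzky, A discrete parametrized surface theory in $\R^3$, \emph{Int. Math. Res. Not.} (2017), no.~14, 4217--4258.
\bibitem{Lam} W.~Y. Lam, Discrete minimal surfaces: critical points of the area functional from integrable systems, \emph{Int. Math. Res. Not.} (2018), no.~6, 1808--1845.
\bibitem{OY} Y. Ogata and M. Yasumoto, Construction of discrete constant mean curvature surfaces in Riemannian spaceforms and applications, \emph{Differential Geom. Appl.} \textbf{54} (2017), 264--281.
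\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford Univ. Press, 1986.
\bibitem{Sch} W.~K. Schief, Discrete Chebyshev nets and a universal permutability theorem, \emph{J. Phys. A} \textbf{40} (2007), 4775--4801.
\bibitem{TU} C.-L. Terng and K. Uhlenbeck, B\"acklund transformations and loop group actions, \emph{Comm. Pure Appl. Math.} \textbf{53} (2000), 1--75.
\end{thebibliography}
\end{document}
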